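\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\title{Short Proofs of Tight Lower Bounds for\\ Directed Cut Sketches and Local Min-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the three lower bounds of Cheng, Li, Lin, Tai, Woodruff, and Zhang (PODS 2024). None of the proofs uses communication complexity.

Two of the bounds concern sketches that $(1\pm\eps)$-approximate the cuts of a $\beta$-balanced directed graph on $n$ nodes. We show that such a sketch needs $\Omega(n\sqrt{\beta}/\eps)$ bits in the for-each model and $\Omega(n\beta/\eps^2)$ bits in the for-all model. Both results come from one family of graphs and one fourth-moment calculation. The for-each bound was previously known only up to logarithmic factors.

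The third bound says that estimating the minimum cut $\lambda$ of a graph with $m$ edges takes $\Omega(\min\{m,\frac{m}{\eps^2\lambda}\})$ local queries. We derive it directly from the difficulty of counting the ones in a string.
\end{abstract}

\section{Introduction}

Bencz\'ur and Karger~\cite{BK96} showed that $\tilde O(n/\eps^2)$ reweighted edges suffice to preserve all cuts of an undirected $n$-node graph within a factor of $1\pm\eps$. (A tilde hides logarithmic factors.) Andoni et al.~\cite{ACK16} asked the same question for arbitrary data structures, called \emph{cut sketches}, and found that the answer depends on the guarantee. A \emph{for-all} sketch must be accurate on all cuts at once, and needs $\Omega(n/\eps^2)$ bits. This was later raised to $\Omega(n\log n/\eps^2)$~\cite{CKST19}. A \emph{for-each} sketch need only be accurate on any one fixed cut with probability $2/3$, and its optimal size is $\tilde\Theta(n/\eps)$ bits.

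General directed graphs cannot be sketched in $o(n^2)$ bits, so one restricts attention to \emph{$\beta$-balanced} graphs~\cite{EMPS16}, where the two directions of each cut differ in weight by a factor of at most $\beta$. With polynomially bounded weights, these graphs have for-all sketches of size $\tilde O(n\beta/\eps^2)$~\cite{IT18} and for-each sketches of size $\tilde O(n\sqrt\beta/\eps)$~\cite{CCPS21}. The latter size was recently achieved in turnstile streams as well~\cite{LNShW26}. Cen et al.~\cite{CCPS21} proved that the dependence on $\beta$ is optimal. Cheng et al.~\cite{CLL24} then settled the dependence on $\eps$, with lower bounds of $\Omega(n\beta/\eps^2)$ and $\tilde\Omega(n\sqrt\beta/\eps)$.

Cheng et al.\ also studied the \emph{local query model}. Here an algorithm knows the nodes of a simple undirected graph, and may ask for the degree of a node, for the $j$-th neighbor of a node, or whether two nodes are adjacent. For estimating the minimum cut $\lambda$ of a graph with $m$ edges, they strengthened the $\Omega(m/\lambda)$ bound of Eden and Rosenbaum~\cite{ER18} to $\Omega(\min\{m,\frac{m}{\eps^2\lambda}\})$. They also showed that a variant of the algorithm of~\cite{BGMP21} nearly matches this bound.

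The three proofs in~\cite{CLL24}, which are the only ones we know of, reduce from three different communication problems. The for-each proof uses Index and a Hadamard encoding of the input into edge weights. The for-all proof uses a many-instance version of Gap-Hamming and two further lemmas from~\cite{ACK16}. The min-cut proof uses the 2-SUM problem of~\cite{WZ14} and a four-case construction of edge-disjoint paths. This paper shows that none of these ingredients is needed.

\subsection{Our Results}

\noindent\textbf{Cut Sketches for Balanced Graphs.}
We prove Theorems~1.1 and~1.2 of~\cite{CLL24} under their original hypotheses, and remove the logarithmic loss from the first.

\begin{theorem}[For-Each]\label{thm:each}
If $\beta\ge1$, $0<\eps<1$, and $\sqrt\beta/\eps\le n/2$, then every $(1\pm\eps)$ for-each cut sketch for $\beta$-balanced $n$-node graphs has size $\Omega(n\sqrt\beta/\eps)$ bits.
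\end{theorem}

\begin{theorem}[For-All]\label{thm:all}
If $\beta\ge1$, $0<\eps<1$, and $\beta/\eps^2\le n/2$, then every $(1\pm\eps)$ for-all cut sketch for $\beta$-balanced $n$-node graphs has size $\Omega(n\beta/\eps^2)$ bits.
\end{theorem}

For $\eps\le0.99$ our hard graphs have weights in $[\Omega(n^{-2}),2]$, so they lie in the setting of the upper bounds. As $\eps\to1$, the two statements can hold only because the model allows unbounded weights; see Appendix~\ref{app:large}.

\medskip
\noindent\textbf{Min-Cut in the Local Query Model.}
We prove Theorem~1.3 of~\cite{CLL24} with the range of parameters made explicit.

\begin{theorem}[Local Queries]\label{thm:mincut}
Let $0<\eps<1$, and let $h\ge1$ and $\ell\ge3h$ be integers. Suppose an algorithm $(1\pm\eps)$-approximates the minimum cut with probability at least $2/3$ in the local query model. Then on some graph with $m=2\ell^2$ edges and minimum cut $\lambda=2h$, it makes $\Omega(\min\{m,\frac{m}{\eps^2\lambda}\})$ queries in expectation.
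\end{theorem}

Every simple graph has $\lambda\le\sqrt{2m}$. So, up to constant factors, the theorem covers every pair $(m,\lambda)$ that a connected graph can have.

\subsection{Our Techniques}

We never decode anything from a sketch. Each bit of a string $x$ says whether one edge is present. We show that two strings $x,y$ that share a good sketch are close in Hamming distance, and then we count.

\medskip
\noindent\textbf{For-Each Lower Bound.}
Consider a $t\times t$ block of potential edges. For sign vectors $\sigma$ and $\tau$, the sum $\sum\sigma_u\tau_v(x_{uv}-y_{uv})$ over the block can be read off from four cuts of value $O(t^2)$. If a common sketch is accurate on these cuts, the sum is $O(\eps t^2)$. But if $x$ and $y$ differ in a constant fraction of their bits, then a random block and random signs make the sum $\Omega(t)$ with constant probability. These estimates conflict when $t$ is a small multiple of $1/\eps$.

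\medskip
\noindent\textbf{For-All Lower Bound.}
We run the same argument with $1\times t^2$ blocks. A for-all sketch lets us choose $\sigma$ after seeing $\tau$, $x$, and $y$, so four cuts control a whole stack of such blocks.

\medskip
\noindent\textbf{Min-Cut Lower Bound.}
The minimum cut of the hard graph is twice the number of ones in a hidden string, and a query reveals at most one bit of that string. A standard sampling bound finishes the proof.

\medskip
\noindent\textbf{Origins of the Ideas.}
The bipartite gadgets with light reverse edges, their sizes, and the four-cut identity come from~\cite{CLL24}, which builds on~\cite{CCPS21}. Optimizing over one side of a gadget comes from~\cite{ACK16}. Proving that graphs with a common for-all sketch overlap, and then counting, is the method of~\cite{CKST19}. It is also used in~\cite{CCPS21}, and a related argument with random signs appears in~\cite{LNSiW26} for streaming Max-Cut. That noisy random sums nearly determine a bit string is the principle behind reconstruction attacks~\cite{DN03,DMT07}, and the fourth-moment step is the usual Paley--Zygmund argument. The min-cut graph is that of~\cite{CLL24}, adapted there from~\cite{ER18}, and the sampling bound is classical in nature (cf.~\cite{CEG95}). Our contribution is to see that counting also works for for-each sketches, where it makes the encoding unnecessary, and that a single lemma then handles both models.

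\section{Preliminaries}

In a weighted directed graph $G$ on node set $V$, the value $c_G(S)$ of a cut $S\subseteq V$ is the total weight of the edges leaving $S$. A number is \emph{accurate} for $S$ if it is within $\eps\,c_G(S)$ of $c_G(S)$.

\begin{definition}[Balance]
$G$ is \emph{$\beta$-balanced} if it is strongly connected and $c_G(S)\le\beta\,c_G(V\setminus S)$ for all $S\subseteq V$.
\end{definition}

\begin{definition}[Cut Sketches]
A cut sketch consists of two randomized algorithms. One maps $G$ to a bit string, and the other maps this string and a cut $S$ to an answer. Its \emph{size} is the maximum length of the string. It is a $(1\pm\eps)$ \emph{for-each} sketch if, for every $G$ and $S$, the answer is accurate with probability at least $2/3$. It is a $(1\pm\eps)$ \emph{for-all} sketch if, for every $G$, with probability at least $2/3$ all answers are accurate.
\end{definition}

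We let every sketch answer $0$ on $\varnothing$ and $V$, and we take $n$ larger than an absolute constant. We write $\dist(x,y)$ for Hamming distance and $|z|$ for the number of ones in $z$. By Hoeffding's inequality, at most $e^{-N/8}2^N$ strings in $\{0,1\}^N$ lie within distance $N/4$ of a given string.

\section{For-Each Cut Sketch}\label{sec:each}

We describe the hard graphs, prove three lemmas that serve both models, and deduce Theorem~\ref{thm:each}.

\medskip
\noindent\textbf{Construction of $G_x$.}
Fix an integer $1\le k\le n/2$. Choose disjoint node sets $L_1,R_1,\dots,L_g,R_g$ of size $k$, where $g=\lfloor n/(2k)\rfloor$. A \emph{position} is a pair $(u,v)\in L_i\times R_i$ for some $i$, so there are $N=gk^2\ge nk/4$ positions. For $x\in\{0,1\}^N$, the graph $G_x$ has an edge $u\to v$ of weight $1$ and an edge $v\to u$ of weight $1/\beta$ at every position with $x_{uv}=1$. To make it strongly connected, we add a fixed directed cycle through all $n$ nodes, with weight $(1-\eps)/(16n)$ on each edge. Weights of parallel edges add up.

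The cycle crosses each cut equally often in both directions, and the other edges come in opposite pairs with weight ratio $\beta$. Hence $G_x$ is $\beta$-balanced. Write $c_x$ for its cut function.

For $A\subseteq L_i$ and $B\subseteq R_i$, let $S_i(A,B)=A\cup(R_i\setminus B)$. Then
\begin{equation}\label{eq:cut}
c_x(S_i(A,B))=\sum_{u\in A,\ v\in B}x_{uv}\;+\;\frac1\beta\sum_{u\in L_i\setminus A,\ v\in R_i\setminus B}x_{uv}\;+\;\gamma,
\end{equation}
where the cycle's contribution $\gamma\le(1-\eps)/16$ does not depend on $x$.

We say that $x$ and $y$ \emph{match} on a cut $S$ if
\[
|c_x(S)-c_y(S)|\le\eps\,\bigl(c_x(S)+c_y(S)\bigr).
\]
This holds whenever one number is accurate for $S$ in both $G_x$ and $G_y$.

\begin{lemma}[Counting]\label{lem:count}
Let $\calT$ be a random family of cuts. Suppose that $\dist(x,y)\le N/4$ for all $x,y$ that match on all of $\calT$ with probability at least $1-2^{-8}$. Then every for-all sketch for the graphs $G_x$ has size $\Omega(N)$. If $\calT$ always has at most four cuts, then so does every for-each sketch.
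\end{lemma}

\begin{proof}
Keep $O(1)$ independent copies of the sketch and answer with the median. For each $x$ and each fixed $\calT$, the probability of an inaccurate answer on $\calT$ is now at most $2^{-10}$. Fix all coins so that this bound holds over uniformly random $x$ and random $\calT$. By Markov's inequality, at least half of all $x$ are \emph{good}, meaning that their error probability over $\calT$ is at most $2^{-9}$.

Two good strings with the same sketch get the same answers. So they match on all of $\calT$ with probability at least $1-2^{-8}$, and are within distance $N/4$. Thus each sketch serves at most $e^{-N/8}2^N$ good strings, and there are at least $e^{N/8}/2$ different sketches.
\end{proof}

Next we pass from cuts to signed sums. For $P\subseteq L_i$, $Q\subseteq R_i$, $\sigma\in\{\pm1\}^P$, and $\tau\in\{\pm1\}^Q$, define
\[
Z=\sum_{u\in P,\ v\in Q}\sigma_u\tau_v\,(x_{uv}-y_{uv}).
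\]
Split $P$ into $P^+,P^-$ according to $\sigma$, and $Q$ into $Q^+,Q^-$ according to $\tau$.

\begin{lemma}[Four Cuts]\label{lem:four}
If $x$ and $y$ match on the four cuts $S_i(P^\pm,Q^\pm)$, then
\[
|Z|\le8\eps\,\bigl(|P||Q|+k^2/\beta+1\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Delta(A,B)=c_x(S_i(A,B))-c_y(S_i(A,B))$. By~\eqref{eq:cut}, this is a linear combination of the differences $x_{uv}-y_{uv}$ over $L_i\times R_i$, with coefficients
\[
\one_A(u)\one_B(v)+\tfrac1\beta\,(1-\one_A(u))(1-\one_B(v)).
\]
Extend $\sigma$ and $\tau$ by zero, so that $\one_{P^+}-\one_{P^-}=\sigma$ and $\one_{Q^+}-\one_{Q^-}=\tau$. Taking the difference in $A$ and then in $B$ turns the coefficient into $\sigma_u\tau_v+\frac1\beta(-\sigma_u)(-\tau_v)$. That is,
\[
\Delta(P^+,Q^+)-\Delta(P^+,Q^-)-\Delta(P^-,Q^+)+\Delta(P^-,Q^-)=(1+1/\beta)\,Z.
\]
By~\eqref{eq:cut}, each of the four cuts has value at most $|P||Q|+k^2/\beta+1$ in both graphs. So each $|\Delta|$ is at most $2\eps$ times this number.
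\end{proof}

Given divisors $a,b$ of $k$, partition every $L_i$ into parts of size $a$ and every $R_i$ into parts of size $b$. A product $P\times Q$ of a part of $L_i$ and a part of $R_i$ is an \emph{$a\times b$ block}. The blocks partition the positions.

\begin{lemma}[Fourth Moment]\label{lem:moment}
Choose an $a\times b$ block $P\times Q$ and signs $\sigma,\tau$ uniformly at random. If $\Pr\bigl[|Z|>\sqrt{ab}/4\bigr]\le2^{-8}$, then $\dist(x,y)\le N/4$.
\end{lemma}

\begin{proof}
Given the block, the mean of $Z^2$ is the number of its positions where $x$ and $y$ differ. Hence $\E Z^2=ab\cdot\dist(x,y)/N$.

In the expansion of $Z^4$, each term is $\sigma_{u_1}\cdots\sigma_{u_4}\tau_{v_1}\cdots\tau_{v_4}$ times a coefficient in $\{0,\pm1\}$. Its mean is zero unless the $u$'s form two equal pairs (at most $3a^2$ choices) and so do the $v$'s (at most $3b^2$ choices). Hence $\E Z^4\le9a^2b^2$.

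Split $\E Z^2$ according to whether $|Z|\le\sqrt{ab}/4$, and apply Cauchy--Schwarz to the second part:
\[
\E Z^2\le\frac{ab}{16}+\sqrt{2^{-8}\,\E Z^4}\le\frac{ab}{16}+\frac{3ab}{16}=\frac{ab}{4}.\qedhere
\]
\end{proof}

For the rest of this section and the next, assume $\eps\le2^{-15}$ and let $t=\lfloor2^{-15}/\eps\rfloor=\Theta(1/\eps)$. Larger $\eps$ is easier and is treated in Appendix~\ref{app:large}.

\begin{proof}[Proof of Theorem~\ref{thm:each}]
Take $k=t\lfloor\sqrt\beta\rfloor$, so that $k\le n/2$ and $k^2/\beta\le t^2$. Choose a random $t\times t$ block and random signs, and let $\calT$ consist of the corresponding four cuts. Whenever $x$ and $y$ match on all of $\calT$, Lemma~\ref{lem:four} gives
\[
|Z|\le24\eps t^2\le t/4.
\]
If this happens with probability at least $1-2^{-8}$, then $\dist(x,y)\le N/4$ by Lemma~\ref{lem:moment}. By Lemma~\ref{lem:count}, the size of the sketch is $\Omega(N)=\Omega(nk)=\Omega(n\sqrt\beta/\eps)$.
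\end{proof}

\section{For-All Cut Sketch}\label{sec:all}

Only the value of $k$ and the shape of the blocks change.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $k=t^2\lfloor\beta\rfloor$, so that $k\le n/2$ and $k^2/\beta\le kt^2$. We use $1\times t^2$ blocks. Let $\calT$ be the family of all cuts, and suppose that $x$ and $y$ match on every cut.

Fix a part $Q\subseteq R_i$ and signs $\tau\in\{\pm1\}^Q$. For $u\in L_i$, let $z_u=\sum_{v\in Q}\tau_v(x_{uv}-y_{uv})$. Apply Lemma~\ref{lem:four} with $P=L_i$ and with $\sigma$ chosen so that $\sigma_uz_u=|z_u|$. This gives
\[
\sum_{u\in L_i}|z_u|\le24\eps kt^2.
\]
On the block $\{u\}\times Q$ we have $|Z|=|z_u|$. So for a random block and random signs, $\E|Z|\le24\eps t^2$, and Markov's inequality gives
\[
\Pr\bigl[|Z|>t/4\bigr]\le96\eps t\le2^{-8}.
\]
By Lemma~\ref{lem:moment}, $\dist(x,y)\le N/4$. By Lemma~\ref{lem:count}, the size of the sketch is $\Omega(N)=\Omega(nk)=\Omega(n\beta/\eps^2)$.
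\end{proof}

\section{Local Query Complexity of Min-Cut}

This section proves Theorem~\ref{thm:mincut} and is independent of Sections~\ref{sec:each} and~\ref{sec:all}.

\subsection{Counting Preliminaries}

We use the chain rule for KL divergence, in nats, and two standard inequalities~\cite{CT06}. If some event has probabilities differing by $\theta$ under two distributions, then their divergence is at least $2\theta^2$ (Pinsker). For Bernoulli distributions, $\KL(p'\,\|\,p)\le(p-p')^2/(p(1-p))$.

\begin{lemma}\label{lem:sample}
Let $1\le d\le h\le N/4$. Suppose a randomized procedure adaptively reads bits of $z\in\{0,1\}^N$ and distinguishes $|z|=h$ (``heavy'') from $|z|=h-d$ (``light''), with probability at least $2/3$ on each such input. Then its expected number $T$ of reads on a uniformly random heavy string is $\Omega(\min\{N,Nh/d^2\})$.
\end{lemma}

\begin{proof}
Let $q=\lfloor12T\rfloor$. We may assume that $q\le N/48$ and that no bit is read twice. Force the procedure to stop and answer ``light'' once it has seen at least $h/2$ ones, or when it tries to make read number $q+1$. Run it on a uniformly random heavy or light string. After $i<q$ reads that found $j<h/2$ ones, the next bit is a one with probability
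\[
p=\frac{h-j}{N-i}\le\frac{2h}{N}\le\frac12\quad\text{(heavy)},\qquad\qquad p'=\frac{h-d-j}{N-i}\quad\text{(light)}.
\]

In the heavy case, the expected number of ones seen is at most $2qh/N\le h/24$. By Markov's inequality, each of the two stopping rules fires with probability at most $1/12$. So the answer is ``light'' with probability at most $\frac13+\frac1{12}+\frac1{12}=\frac12$. In the light case this probability is still at least $2/3$. By Pinsker's inequality, the divergence of the light transcript from the heavy one, coins included, is at least $1/18$.

In the chain rule, each of the at most $q$ reads contributes at most
\[
\frac{(p-p')^2}{p(1-p)}\le\frac{2d^2}{(N-i)(h-j)}\le\frac{8d^2}{Nh}.
\]
Therefore $12T\ge q\ge Nh/(144d^2)$.
\end{proof}

\subsection{Graph Construction}

For $z\in\{0,1\}^{\ell\times\ell}$, the graph $H_z$ has nodes $a_i,a_i',b_i,b_i'$ for $1\le i\le\ell$. If $z_{ij}=0$, it has the edges $a_ia_j'$ and $b_ib_j'$. If $z_{ij}=1$, it has the edges $a_ib_j'$ and $b_ia_j'$. Thus $H_z$ is $\ell$-regular with $2\ell^2$ edges. List each node's neighbors in order of their subscripts. Then every local query can be answered by reading at most one bit of $z$.

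\begin{lemma}\label{lem:mincut}
If $3|z|\le\ell$, then the minimum cut of $H_z$ is $2|z|$.
\end{lemma}

\begin{proof}
Let $X$ be the set of all $a_i$ and $a_i'$, and let $Y$ be its complement. Exactly $2|z|$ edges join $X$ to $Y$. Any other cut splits $X$ or $Y$. Each of these sets induces the $\ell$-edge-connected graph $K_{\ell,\ell}$ with $|z|$ edges removed. So such a cut has at least $\ell-|z|\ge2|z|$ edges.
\end{proof}

\subsection{Reducing Counting to Min-Cut}

\begin{proof}[Proof of Theorem~\ref{thm:mincut}]
Let $N=\ell^2\ge4h$ and $d=\lfloor2\eps h/(1+\eps)\rfloor+1$. Then $1\le d\le h$ and $(1+\eps)(h-d)<(1-\eps)h$. By Lemma~\ref{lem:mincut}, a $(1\pm\eps)$-approximation of the minimum cut of $H_z$ distinguishes $|z|=h$ from $|z|=h-d$. By Lemma~\ref{lem:sample}, the algorithm makes $\Omega(\min\{N,Nh/d^2\})$ expected queries on some $H_z$ with $|z|=h$. This graph has $m=2N$ and $\lambda=2h$. Finally, $d\le2\max\{1,\eps\lambda\}$, so $h/d^2\ge\frac18\min\{1,\frac1{\eps^2\lambda}\}$.
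\end{proof}

\appendix

\section{Cut Sketches with Large Error}\label{app:large}

The reductions in~\cite{CLL24} are written for sufficiently small $\eps$. Here we complete Theorems~\ref{thm:each} and~\ref{thm:all} for $2^{-15}<\eps<1$. No random signs are needed in this range, as in the constant-$\eps$ arguments of~\cite{CCPS21}.

Let $\delta=1-\eps$. If $x$ and $y$ match on $S$, then $\delta\,c_x(S)\le2c_y(S)$. Let $v\in R_i$, and let $A\subseteq L_i$ be a nonempty set with $x_{uv}=1$ and $y_{uv}=0$ for all $u\in A$. By~\eqref{eq:cut}, the cut $S_i(A,\{v\})$ has value at least $|A|$ in $G_x$ and at most $(k-1)^2/\beta+\delta/16$ in $G_y$. So if $x$ and $y$ match on it, then
\begin{equation}\label{eq:large}
|A|\le\frac{2(k-1)^2}{\delta\beta}+\frac18.
\end{equation}
The same holds with $x$ and $y$ exchanged.

\medskip
\noindent\textbf{For-Each.}
Take $k=\lceil\sqrt{\delta\beta}/4\rceil\le\sqrt\beta$. The right side of~\eqref{eq:large} is less than $1$, so $x$ and $y$ can match on $S_i(\{u\},\{v\})$ only if $x_{uv}=y_{uv}$. Let $\calT$ consist of this one cut, for a uniformly random position $(u,v)$. Lemma~\ref{lem:count} gives the bound $\Omega(n\sqrt{\delta\beta})$.

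\medskip
\noindent\textbf{For-All.}
Take $k=\lceil\delta\beta/16\rceil\le\beta$. The right side of~\eqref{eq:large} is at most $k/8$. So if $x$ and $y$ match on all cuts, they differ in at most $k/4$ of the $k$ positions at each $v$, and $\dist(x,y)\le N/4$. Lemma~\ref{lem:count} gives the bound $\Omega(n\delta\beta)$.

\medskip
For $2^{-15}<\eps\le0.99$, these are the bounds claimed. Some loss as $\delta\to0$ is unavoidable for bounded weights: if all nontrivial cut values lie in $[w,W]$ and $\delta\le w/W$, then the constant answer $w$ is always accurate. The model itself places no bound on the weights, and this gives the statements for $\eps>0.99$ for a trivial reason. Fix one balanced graph and multiply its weights by $K^j$, where $K>(1+\eps)/(1-\eps)$ and $1\le j\le J$. One fixed cut query identifies $j$ with probability $2/3$, so the size is at least $\log_2J-O(1)$, and $J$ is arbitrary.

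\end{document}
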